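\documentclass[journal,draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}{Algorithm}
\newtheorem*{convention}{Conventions}
\newtheorem*{example}{Example}
\newcommand{\GF}{\mathrm{GF}}

\begin{document}
\title{Multicast Network Coding and the Hardness of Small Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an acyclic multicast network with $N$ receivers, a linear solution over any field with at least $N$ elements can be found in polynomial time. Many networks admit far smaller fields. We show that, unless $\mathrm P=\mathrm{NP}$, no efficient algorithm can improve this guarantee by more than a polylogarithmic factor, even on networks that need no coding at all. Specifically, we prove that: (i) for an absolute constant $c>0$ and every large fixed $N$, it is NP-hard to distinguish networks solvable by routing from networks with no linear solution over any field of size at most $cN/\log^6N$; (ii) unless $\mathrm{NP}=\mathrm{ZPP}$, the minimum field size of a network with edge set $E$ cannot be approximated within $|E|^{1-\epsilon}$ for any $\epsilon>0$; (iii) it is NP-hard to distinguish networks linearly solvable over every field from networks with no vector linear solution over any alphabet of size at most $N/(\log N)^{O(1)}$. The underlying phenomenon is that, over a small field, few receivers can force a coding coefficient to vanish, although each receiver only asks for a determinant not to vanish.
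\end{abstract}

\section{Introduction}
In a multicast network, a source sends $\omega$ symbols through an acyclic multigraph with unit-capacity edges to $N$ receivers, each of which is joined to the source by $\omega$ edge-disjoint paths. Routing alone may fail to serve all receivers, but coding at the intermediate nodes always succeeds \cite{ACLY}, and the code can be taken linear over a large enough finite field \cite{LYC,KM}. The field size determines both the length of a symbol and the cost of the arithmetic, so one would like it to be small.

The algorithm of Jaggi \emph{et al.} \cite{Jaggi} finds a linear solution in polynomial time over any $\GF(q)$ with $q\ge N$. A matrix completion algorithm does so for $q>N$ \cite{HKM}. When $\omega=2$, a field of size $O(\sqrt N)$ suffices \cite{FS} and is sometimes needed \cite{FRT,LL}. Below $N$ the situation is irregular: Sun, Yin, Li and Long \cite{SYLL} found networks that are solvable over one field but not over a larger one. They studied the least field size $q_{min}$ that admits a solution and the greatest field size $q^*_{max}$ that does not, and asked where solvability sets in for a given network. Exact answers are known for special families \cite{SLL}, and the general question is raised again in \cite{AHK}. Since $q_{min}$ is often tiny compared with $N$, one may hope that
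\begin{quote}
$(*)$ \emph{When a multicast network is solvable over a small field, a solution over some field of size $N^{1-\Omega(1)}$ can be found efficiently.}
\end{quote}

The known hardness results leave room for $(*)$. Rasala Lehman and Lehman \cite{LL} turned a graph into a network with $\omega=2$ and one receiver per edge, which is solvable over $\GF(q)$ exactly when the graph is $(q+1)$-colorable. Together with \cite{Zuck}, this makes $q_{min}$ NP-hard to approximate within $N^{1/2-\epsilon}$. Together with the recent hardness of coloring 3-colorable graphs \cite{OAI}, it makes $q_{min}=2$ NP-hard to distinguish from $q_{min}$ exceeding any given constant. This reduction cannot pass $\sqrt N$. It also says nothing when $N$ is fixed, since the graph then has boundedly many edges, or when routing suffices, since the graph is then bipartite. The closest result in spirit is due to Harvey, Karger and Yekhanin \cite{HKY}: simultaneous completion of several matrices becomes NP-hard as soon as the field is too small for the greedy algorithm. However, the completion problem allows prescribed numerical entries, whereas a network prescribes only a topology.

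We show that $(*)$ fails unless $\mathrm P=\mathrm{NP}$, and that the algorithm of \cite{Jaggi} is optimal up to a polylogarithmic factor. In particular,
\begin{itemize}
\item with only $O(Q\log^6Q)$ receivers, it is NP-hard to distinguish networks solvable by routing from networks with $q_{min}>Q$;
\item when $N$ may grow, the gap reaches $|E|^{1-\epsilon}$ under randomized reductions;
\item with $Q(\log Q)^{O(1)}$ receivers, it is NP-hard to distinguish networks solvable over all fields from networks that have no \emph{vector} linear solution over any alphabet of size at most $Q$.
\end{itemize}
The first two results are proved from scratch and do not use the PCP theorem.

The difficulty is that a receiver imposes only a non-vanishing condition, and a generic code meets all such conditions at once. We construct a sparse matrix pattern and a short list of its principal minors such that, over every small field, the listed minors can all be nonzero only if some off-diagonal entry of the pattern is zero. This forces a code to make Boolean choices. The construction draws on several familiar ideas: path sums as determinants \cite{Val}, computation by elementary matrices \cite{BC}, the link between slow entropy growth and near invariance of a random walk \cite{KV}, and sampling of constraints as in bounded-degree hardness proofs \cite{Trev}.

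Section~\ref{sec:fund} states the main theorem and the lemma behind it. Section~\ref{sec:gap} measures the gap against the network size. Section~\ref{sec:net} gives the network construction used in both. Section~\ref{sec:vec} treats vector linear codes, and Section~\ref{sec:sum} lists what remains open. The two main lemmas are proved in the Appendix.

\section{Fundamental Results}\label{sec:fund}
\begin{convention}
A \emph{multicast network} is a finite acyclic multigraph with a source $s$ of out-degree $\omega$ and $N$ receivers, each reachable from $s$ by $\omega$ edge-disjoint paths. In a linear code over $\GF(q)$, the edges leaving $s$ carry the $\omega$ source symbols, and every other edge carries a linear combination of the symbols entering its tail. The code is a \emph{linear solution} if every receiver can recover all source symbols. It is a \emph{routing solution} if, moreover, each of these other edges just repeats one symbol entering its tail. A routing solution works over every field. As in \cite{SYLL}, $q^*_{max}=1$ for a network solvable over all fields.

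Our networks use two kinds of parts. Each source symbol $\xi_w$ is sent from $s$ to its own \emph{symbol node} $s_w$. A \emph{bottleneck} is a pair of nodes joined by one edge, with inputs entering the first node and outputs leaving the second. We may assume that the outputs of a symbol node or a bottleneck repeat the single symbol available to them.

Auxiliary digraphs have \emph{vertices} and \emph{arcs}. Suppose the arcs carry weights $\theta(a)$, which are scalars or square matrices of one size. For a set $\Gamma$ of arcs, let $\Theta_\Gamma$ be the matrix whose $(v,u)$ entry is the total weight of the arcs of $\Gamma$ from $u$ to $v$. We call $\Gamma$ \emph{singular} if $I-\Theta_\Gamma$ is singular. This means that values, not all zero, can be placed on the vertices so that each is the weighted sum of the values at its in-neighbors in $\Gamma$.

A \emph{formula} is a CNF formula with exactly three distinct variables per clause and with each variable in at most four clauses. Satisfiability of such formulas is NP-complete \cite{Tovey}. We write $\log$ for $\log_2$, and all implied constants are absolute. \hfill$\square$
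\end{convention}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all fixed integers $Q\ge2$ and $N\ge CQ\log^6Q$, it is NP-hard to distinguish between the following two kinds of multicast networks with $N$ receivers:
\begin{enumerate}
\item[(a)] those with a routing solution;
\item[(b)] those with no linear solution over any field of size at most $Q$.
\end{enumerate}
\end{theorem}

The proof rests on a statement about matrices. A \emph{pattern} consists of a finite set $W$, a family $\mathcal S$ of subsets of $W$, and two maps $\pi_0,\pi_1:W\to W$ such that $w,\pi_0(w),\pi_1(w)$ are distinct for all $w$. A $W\times W$ matrix $A$ \emph{fills} the pattern if the nonzero off-diagonal entries of each row $w$ are exactly those in columns $\pi_0(w)$ and $\pi_1(w)$. The pattern is \emph{$Q$-singular} if every matrix that fills it, over any field of size at most $Q$, has a singular principal submatrix $A[S]$ with $S\in\mathcal S$.

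\begin{example}
Let $W=\{1,2,3\}$, let $\pi_0(w),\pi_1(w)$ be the two elements other than $w$, and let $\mathcal S=\{\{1\},\{2\},\{1,2\}\}$. If a matrix over $\GF(2)$ fills this pattern, then either $A_{11}A_{22}=0$ or $A[\{1,2\}]$ is the all-ones matrix. The pattern is thus $2$-singular. On the other hand, no principal submatrix of the identity is singular, so the obstruction disappears once off-diagonal entries may vanish.
\end{example}

\begin{lemma}\label{lem:pattern}
For every $Q\ge2$ there is a $Q$-singular pattern with $|W|=O(\log^5Q)$ and $|\mathcal S|=O(Q\log^6Q)$. Moreover, a randomized algorithm running in time polynomial in $Q$ outputs a pattern of this size that is $Q$-singular with probability at least $1/2$.
\end{lemma}

Appendix~\ref{app:pattern} contains the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $Q$ is fixed, the reduction may contain a fixed pattern from Lemma~\ref{lem:pattern}. Theorem~\ref{thm:net} in Section~\ref{sec:net} then converts any formula, in polynomial time, into a network with $|\mathcal S|+10|W|^3=O(Q\log^6Q)$ receivers. The network is of kind (a) if the formula is satisfiable and of kind (b) otherwise. To reach exactly $N$ receivers, add receivers joined to all symbol nodes.
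\end{proof}

\begin{corollary}\label{cor:approx}
Linear solvability over a fixed $\GF(q)$ is NP-complete for every fixed $N\ge Cq\log^6q$. Furthermore, there is a constant $c>0$ such that, for every large fixed $N$ and unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm can
\begin{itemize}
\item approximate $q_{min}$, or $q^*_{max}$, within a factor $cN/\log^6N$; or
\item find a linear solution over some field of size at most $cN/\log^6N$ in every network that has a routing solution.
\end{itemize}
\end{corollary}
\begin{proof}
A proposed solution can be verified in polynomial time. For the first claim take $Q=q$. For the others take $Q=\lfloor N/(C\log^6N)\rfloor$. Networks of kind (a) have $q_{min}=2$ and $q^*_{max}=1$, while those of kind (b) have $q_{min}>Q$ and $q^*_{max}>Q/2$.
\end{proof}

All of these bounds are tight up to the logarithmic factor. By \cite{Jaggi}, every network with $N\le q$ is solvable over $\GF(q)$, and a solution over a field of size less than $2N$ can always be found efficiently.

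\section{The Gap in Terms of the Network Size}\label{sec:gap}
So far the number of receivers has been constant. If it is allowed to grow, the gap becomes almost as large as the whole network.

\begin{theorem}\label{thm:size}
Let $0<\epsilon<1$. Unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial-time algorithm distinguishes multicast networks with a routing solution from those with $q_{min}>|E|^{1-\epsilon}$, where $E$ is the edge set.
\end{theorem}
\begin{proof}
Given a formula with $n$ variables, put $Q=n^{\lceil2/\epsilon\rceil}$. Draw a pattern as in Lemma~\ref{lem:pattern} and apply Theorem~\ref{thm:net}. The network has $O(nQ\log^{11}Q)$ edges, which is at most $Q^{1+\epsilon}$ for large $n$. Hence $Q\ge|E|^{1-\epsilon}$. A satisfiable formula always gives a network with a routing solution. An unsatisfiable one gives $q_{min}>Q$ with probability at least $1/2$. A distinguishing algorithm would therefore put NP inside coRP, which implies $\mathrm{NP}=\mathrm{ZPP}$.
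\end{proof}

The exponent is best possible, because $q_{min}\le2N\le2|E|$.

\section{A Multicast Network Built from a Formula}\label{sec:net}
Each variable of the formula will own one copy of the pattern, and the two truth values will correspond to two ways of routing through that copy. A receiver will inspect many copies at once, which keeps the number of receivers independent of the formula.

\begin{algorithm}\label{alg:one}
The input is a pattern and a formula with variables $1,\dots,n$. Write $(i,b)$ for the literal that is true when variable $i$ has value $b\in\{0,1\}$. Each clause shares a variable with at most nine others. Color the clauses greedily with ten colors so that clauses of one color have no variable in common.

\noindent\underline{\emph{Step 1}}. Create a source with $\omega=n|W|$ symbols $\xi_{i,w}$, for $1\le i\le n$ and $w\in W$, and their symbol nodes $s_{i,w}$.

\noindent\underline{\emph{Step 2}}. For all $i,w$ and $b\in\{0,1\}$, create a bottleneck $g^b_{i,w}$ with inputs from $s_{i,w}$ and $s_{i,\pi_b(w)}$. Create a bottleneck $h_{i,w}$ with inputs from $g^0_{i,w}$ and $g^1_{i,w}$. Call the pair $\{g^b_{i,w},h_{i,w}\}$ the \emph{probe} $(i,b,w)$, and call $\xi_{i,w}$ and $\xi_{i,\pi_b(w)}$ its \emph{own symbols}.

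\noindent\underline{\emph{Step 3}}. For every $S\in\mathcal S$, create a type-I receiver. For each $i$, it has an edge from $h_{i,w}$ if $w\in S$, and from $s_{i,w}$ if $w\notin S$.

\noindent\underline{\emph{Step 4}}. For every color and every $(w_1,w_2,w_3)\in W^3$, create a type-II receiver. For each clause of that color, say with literals $(i_k,b_k)$ for $k=1,2,3$, the receiver has
\begin{itemize}
\item an edge from each of the six bottlenecks in the probes $(i_k,b_k,w_k)$;
\item two edges from a new \emph{relay} node, whose inputs come from the symbol nodes of the six own symbols of these probes.
\end{itemize}
Every symbol that is not an own symbol of one of this receiver's probes is supplied to it directly from the symbol node. \hfill$\square$
\end{algorithm}

\begin{theorem}\label{thm:net}
Algorithm~\ref{alg:one} runs in polynomial time and yields a multicast network with $N=|\mathcal S|+10|W|^3$ receivers and $O(n|W|N)$ edges. If the formula is satisfiable, the network has a routing solution. If the pattern is $Q$-singular and the network has a linear solution over a field of size at most $Q$, then the formula is satisfiable.
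\end{theorem}
\begin{proof}
The counts and the running time are immediate.

Any truth assignment defines a routing. If variable $i$ has value $b$, let $g^b_{i,w}$ carry $\xi_{i,\pi_b(w)}$, let $g^{1-b}_{i,w}$ carry $\xi_{i,w}$, and let $h_{i,w}$ repeat the latter. Every $h_{i,w}$ then carries $\xi_{i,w}$, so all type-I receivers are served. A probe of a true literal delivers both of its own symbols, and a probe of a false literal delivers one. For a satisfied clause, at most two of the six symbols are therefore missing, and the relay can supply them. Hence a satisfying assignment gives a routing solution.

The clauses of one color can always be satisfied together. So, whatever the formula, each single receiver is served by some routing and has $\omega$ edge-disjoint paths from the source. The output is thus always a multicast network.

Now take a linear solution over a field of size at most $Q$. Suppressing the indices $i,w$ on the coefficients, write the symbols on the bottlenecks as
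\[
g^b_{i,w}=\alpha_b\,\xi_{i,w}+\beta_b\,\xi_{i,\pi_b(w)},\qquad
h_{i,w}=\gamma_0\,g^0_{i,w}+\gamma_1\,g^1_{i,w}.
\]
Call the probe $(i,b,w)$ \emph{open} if $\beta_b\gamma_{1-b}\ne0$. The coefficients of its two outputs on its two own symbols form a matrix with determinant $\pm\beta_b\gamma_{1-b}\alpha_{1-b}$. A probe that is not open therefore has rank at most $1$ on its own symbols. Call the literal $(i,b)$ \emph{open} if the probe $(i,b,w)$ is open for every $w\in W$.

\emph{Every clause contains an open literal.} Otherwise choose $w_1,w_2,w_3$ so that none of its probes $(i_k,b_k,w_k)$ is open, and consider the corresponding type-II receiver. Set all source symbols to zero except the six own symbols of these probes. The other clauses of this color involve other variables, so only the three probes and their relay can bring anything nonzero. They have total rank at most $3+2<6$, and the receiver cannot decode.

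\emph{The literals $(i,0)$ and $(i,1)$ are not both open.} Otherwise $\beta_0,\beta_1,\gamma_0,\gamma_1$ are nonzero for every $w$. Let $A_{w,w'}$ be the coefficient of $\xi_{i,w'}$ in $h_{i,w}$. Since $A_{w,\pi_b(w)}=\gamma_b\beta_b\ne0$, the matrix $A$ fills the pattern. Some $A[S]$ with $S\in\mathcal S$ is then singular, and the type-I receiver for $S$ cannot decode.

We may therefore make all open literals true, and this satisfies the formula.
\end{proof}

\section{A Class of Multicast Networks Hard for Vector Linear Codes}\label{sec:vec}
In a \emph{vector linear code} \cite{EF,SYLYL}, the symbols lie in $\GF(q)^L$ and the coefficients are $L\times L$ matrices. The alphabet size is $q^L$. The networks of Algorithm~\ref{alg:one} are easy for such codes. Split each symbol into two halves, and route one half by the all-$0$ assignment and the other by the all-$1$ assignment. Each clause then misses three half-symbols, and its relay can carry four. A second construction removes this escape.

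\begin{theorem}\label{thm:vec}
There is an absolute constant $C'$ such that, for all fixed integers $Q\ge2$ and $N\ge Q(2\log Q)^{C'}$, it is NP-hard to distinguish between the following two kinds of multicast networks with $N$ receivers:
\begin{enumerate}
\item[(a)] those with a scalar linear solution over every field;
\item[(b)] those with no vector linear solution of alphabet size at most $Q$.
\end{enumerate}
\end{theorem}

The role of Lemma~\ref{lem:pattern} is played by a gadget that enforces equations. A \emph{system} has variables $a_i$, $i\in\mathcal I$, and equations of the forms $a_ka_i=0$ with $i\ne k$, and $\sum_{i\in S}a_i=1$ with $S\subseteq\mathcal I$. Its \emph{size} is the number of variables plus the number of equations.

\begin{lemma}\label{lem:vec}
For all $Q,\kappa\ge2$ there is an integer $R$ with the following property. For every system of size at most $\kappa$, there are a digraph $D$ with $(\kappa\log Q)^{O(1)}$ vertices and arcs, and a family $\mathcal F$ of $Q(\kappa\log Q)^{O(1)}$ arc sets. The digraph contains vertex-disjoint \emph{cells} $(i,t)$, for $i\in\mathcal I$ and $1\le t\le R$. A cell is a pair of vertices joined by two parallel arcs, one of which is called its \emph{data arc}. All arcs of $D$ other than data arcs are called \emph{wires}.

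Call a weighting \emph{feasible} if all wires have invertible weights and no $\Gamma\in\mathcal F$ is singular. Call a cell \emph{active} if $\theta(\text{its wire})^{-1}\theta(\text{its data arc})$ is not nilpotent. Then:
\begin{enumerate}
\item[(i)] If $(\alpha_i)\in\{0,1\}^{\mathcal I}$ solves the system over the integers, then over every field there is a feasible scalar weighting in which each cell $(i,t)$ has wire weight $1$ and data weight $\alpha_i$.
\item[(ii)] Suppose that a weighting by $L\times L$ matrices over $\GF(q)$ is feasible and that $q^L\le Q$. Then, for at least half of the indices $t$, the system has a solution $(\bar a_i)$ in $L\times L$ matrices over $\GF(q)$ in which $\bar a_i$ is non-nilpotent exactly when the cell $(i,t)$ is active.
\end{enumerate}
\end{lemma}

Appendix~\ref{app:vec} contains the proof. We combine the lemma with \emph{label cover}. An instance is a bipartite graph with a label set $\Sigma$ and a map $\psi_e:\Sigma\to\Sigma$ for each edge $e=(u,v)$. A labeling satisfies $e$ if $\psi_e$ sends the label of $u$ to the label of $v$. We use the following standard consequence of the PCP theorem and parallel repetition \cite{ALMSS,Raz,Feige}. For every fixed $k\ge2$, on instances whose degrees and $|\Sigma|$ are at most $k^{O(1)}$, it is NP-hard to decide whether some labeling satisfies all edges or every labeling satisfies less than a $1/k$ fraction of them.

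\begin{algorithm}\label{alg:two}
The input is such an instance with $k=2\lceil\log Q\rceil$.

\noindent\underline{\emph{Step 1}}. For each edge $e=(u,v)$, form the system in the variables $a_{u,i},a_{v,i}$ ($i\in\Sigma$) with the equations
\begin{equation}\label{eq:system}
a_{u,i}a_{u,i'}=0\ \ (i\ne i'),\qquad \sum_i a_{u,i}=1,\qquad
a_{v,j}+\sum_{i:\,\psi_e(i)\ne j}a_{u,i}=1\ \ (j\in\Sigma).
\end{equation}
Take $(D_e,\mathcal F_e)$ from Lemma~\ref{lem:vec}, with one value $\kappa=O(|\Sigma|^2)$ for all edges. Glue the digraphs $D_e$ by identifying cells that have the same variable and the same index $t$.

\noindent\underline{\emph{Step 2}}. For each vertex or arc $w$ of the glued digraph, create a source symbol $\xi_w$ and a bottleneck $h_w$ with an input from $s_w$. If $w$ is an arc, $h_w$ also has an input from the symbol node of its tail. If $w$ is a vertex, $h_w$ also has inputs from the symbol nodes of all arcs entering $w$.

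\noindent\underline{\emph{Step 3}}. List the following \emph{tests} for each $D_e$. Each test replaces certain symbols by bottlenecks.
\begin{enumerate}
\item[(T1)] For each vertex or arc $w$ of $D_e$: $h_w$ replaces $\xi_w$.
\item[(T2)] For each wire $a$ of $D_e$, from $w$ to $w'$, two separate tests: $h_a$ replaces $\xi_w$, and $h_{w'}$ replaces $\xi_a$.
\item[(T3)] For each $\Gamma\in\mathcal F_e$: $h_w$ replaces $\xi_w$ for all vertices $w$ of $D_e$ and all arcs $w\in\Gamma$.
\end{enumerate}

\noindent\underline{\emph{Step 4}}. Properly color the edges of the instance with $k^{O(1)}$ colors. For each color and each position in the lists, create a receiver that performs the test in that position, if there is one, for every $D_e$ of that color. The receiver has edges from the replacing bottlenecks and from the symbol nodes of all symbols not replaced. \hfill$\square$
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:vec}]
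For fixed $Q$ only finitely many systems occur, so the construction takes polynomial time. It has at most $Q(2\log Q)^{O(1)}$ receivers, and we can pad this number as before. Each replacing bottleneck has the replaced symbol as an input, so every receiver has $\omega$ edge-disjoint paths.

Digraphs $D_e$ of one color are vertex-disjoint, and no bottleneck of one has a symbol of another as an input. A receiver therefore decodes exactly when each of its tests \emph{passes}, meaning that the replaced symbols can be recovered once all other symbols are known.

The tests (T1) pass exactly when the coefficient of $\xi_w$ in each $h_w$ is invertible. In that case we may normalize the bottlenecks, for arcs $a$ and vertices $w$, to
\[
h_a=\xi_a-\theta_1(a)\,\xi_{\mathrm{tail}(a)},\qquad
h_w=\xi_w-\sum_{a\text{ enters }w}\theta_2(a)\,\xi_a .
\]
Put $\theta(a)=\theta_2(a)\theta_1(a)$. The tests (T2) pass exactly when all wires have invertible weights. Eliminating the arc symbols shows that the test (T3) for $\Gamma$ passes exactly when $\Gamma$ is not singular. Thus the network has a solution of dimension $L$ over $\GF(q)$ if and only if some weighting by $L\times L$ matrices over $\GF(q)$ is feasible on every $D_e$.

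Suppose that a labeling satisfies all edges. Its indicator values solve every system \eqref{eq:system}. The weightings in Lemma~\ref{lem:vec}(i) agree on shared cells, so they give a scalar solution over every field.

Conversely, suppose that there is a solution with $q^L\le Q$. By averaging, some single index $t$ satisfies the conclusion of Lemma~\ref{lem:vec}(ii) for at least half of the edges. For each vertex $u$ of the instance, let $\Lambda(u)$ be the set of labels $i$ for which the cell of $a_{u,i}$ with index $t$ is active.

Consider one of these edges $e=(u,v)$. By \eqref{eq:system}, the matrices $\bar a_{u,i}$ are orthogonal idempotents with sum $I$, and $\bar a_{v,j}=\sum_{\psi_e(i)=j}\bar a_{u,i}$. An idempotent is nilpotent only if it is zero. Hence $1\le|\Lambda(u)|\le L$ and $\Lambda(v)=\psi_e(\Lambda(u))$. Now give each vertex an independent uniform label from its list, or any label if the list is empty. Each such edge is satisfied with probability at least $1/L$. Some labeling therefore satisfies at least a fraction $1/(2L)\ge1/k$ of all edges.
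\end{proof}

\section{Summary and Discussions}\label{sec:sum}
Can a small field be found efficiently whenever one exists? Unless $\mathrm P=\mathrm{NP}$, it cannot: the field size $N$ guaranteed by the classical algorithm is within a polylogarithmic factor of the best that polynomial time allows. This holds with a fixed number of receivers, and even when routing suffices. Vector linear codes do not change the conclusion for networks that are solvable over all fields.

The results bear on the study begun in \cite{SYLL} in two ways.
\begin{itemize}
\item Criteria in terms of subgroup orders decide solvability for special families \cite{SYLL,SLL}. For general networks, no efficiently computable criterion can do so unless $\mathrm P=\mathrm{NP}$, once $N$ exceeds $q$ by a polylogarithmic factor.
\item Theorem~\ref{thm:main} does not depend on the characteristic or the subgroup structure of the field. One network handles all fields of size at most $Q$ at once.
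\end{itemize}

Our arguments leave the following questions open.
\begin{itemize}
\item Can the logarithmic factor be removed, or can a solution over a field of size $o(N)$ always be found efficiently?
\item Does a nearly linear hardness gap hold for nonlinear codes? Our proofs apply only to linear ones.
\item Does Theorem~\ref{thm:vec} remain true if the networks of kind (a) must have a routing solution?
\item Our source dimension grows with the input. What is the best approximation ratio for each fixed $\omega\ge3$?
\end{itemize}

\appendix
\subsection{Proof of Lemma~\ref{lem:pattern}}\label{app:pattern}
We first construct a small digraph and a random arc set that is singular with probability at least $1/(2Q)$ for every choice of nonzero weights. We then sample such sets and convert them into a pattern.

\subsubsection*{The digraph and the random arc set}
Put $m=\lceil\log Q\rceil+2$ and $R=2^{17}m^4$. We grow $m$ acyclic \emph{branches} in $R$ \emph{rounds}. After round $t$, branch $j$ has a left terminal $l_{j,t}$ and two right terminals $r_{j,t},r'_{j,t}$. Initially it consists of the three isolated vertices with $t=0$. Each round $t$ also has two vertices $x_t,y_t$ that are common to all branches.

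For a given branch and round, write $l,r,r'$ for the old terminals, $\hat l,\hat r,\hat r'$ for the new ones, and $x,y$ for $x_t,y_t$. A \emph{move} adds three directed paths, and possibly a cross arc, as follows.
\[
\begin{array}{c|c|c|c|c}
\text{move}&\text{left path}&\text{first right path}&\text{second right path}&\text{cross arc}\\\hline
0&\hat l\,l&r\,\hat r&r'\hat r'&\\
1&\hat l\,l&r\,x\,\hat r&r'\hat r'&\\
2&\hat l\,l&r\,y\,\hat r&r'\hat r'&\\
3&\hat l\,l&r\,x\,y\,\hat r&r'\hat r'&\\
4&\hat l\,l&r\,y\,x\,\hat r&r'\hat r'&\\
5&\hat l\,x\,l&r\,y\,\hat r&r'\hat r'&\\
6&\hat l\,x\,l&r\,y\,\hat r&r'\hat r'&xy\\
7&\hat l\,l&r\,y\,\hat r&r'x\,\hat r'&\\
8&\hat l\,l&r\,y\,\hat r&r'x\,\hat r'&xy\\
9&\hat l\,l&r\,y\,\hat r&r'x\,\hat r'&yx
\end{array}
\]
Every move keeps the branch acyclic. Let $D$ consist of all arcs of all moves, over all branches and rounds. It has $(11m+2)R=O(\log^5Q)$ arcs.

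Choose a \emph{schedule} $j_1,\dots,j_R$ of independent uniform elements of $\{1,\dots,m\}$. In round $t$, branch $j_t$ makes a uniformly random move among $1,\dots,9$, and all other branches make move $0$. The branches thus remain vertex-disjoint. Independently, choose a uniform $t\in\{1,\dots,R\}$ and a uniform subset $B\subseteq\{1,\dots,m\}$. The random set $\Gamma$ consists of
\begin{itemize}
\item the arcs of all branches after $t-1$ rounds;
\item the arc $y_tx_t$;
\item the arcs $x_tl_{j,t-1}$ and $r_{j,t-1}y_t$ for all $j\in B$.
\end{itemize}

\subsubsection*{Two probabilistic lemmas}
Let $d$ denote total variation distance, and let $\phi\mu$ denote the image of a law $\mu$ under a map $\phi$.

\begin{lemma}\label{lem:entropy}
Run the process above with any $R$, and with $M$ moves available to the scheduled branch. Suppose that each branch has a \emph{state} in a finite set $\Omega$, with a fixed initial value. Suppose also that every move, including move $0$, acts on $\Omega$ by a bijection that depends only on the move, the branch and the round.

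Given the schedule, let $\mu_{j,t}$ be the law of the state of branch $j$ at the start of round $t$. Let $\delta_{j,t}$ be the largest value of $d(\phi\mu_{j,t},\phi'\mu_{j,t})$, where $\phi,\phi'$ range over the bijections of the $M$ moves for this branch and round. This is defined whether or not $j_t=j$. Then, for each $j$,
\[
\mathbb E\,\delta_{j,t}\le\sqrt{Mm\ln|\Omega|/R},
\]
where the expectation is over the schedule and the uniform index $t$.
\end{lemma}
\begin{proof}
Let $\bar\mu$ be the average of the $M$ laws $\phi\mu_{j,t}$, and put $J_{j,t}=H(\bar\mu)-H(\mu_{j,t})$, with entropy in nats. Bijections preserve entropy, so
\[
MJ_{j,t}=\sum_\phi\mathrm{KL}(\phi\mu_{j,t}\,\|\,\bar\mu).
\]
Pinsker's inequality, the triangle inequality and $\sqrt{a/2}+\sqrt{b/2}\le\sqrt{a+b}$ give $\delta_{j,t}\le\sqrt{MJ_{j,t}}$.

In round $t$ the entropy of the state of branch $j$ rises by $J_{j,t}$ if $j_t=j$, and is unchanged otherwise. Hence $\sum_t\mathbf 1\{j_t=j\}J_{j,t}\le\ln|\Omega|$. The quantity $J_{j,t}$ depends only on $j_1,\dots,j_{t-1}$, so it is independent of $j_t$. Taking expectations gives $\sum_t\mathbb EJ_{j,t}\le m\ln|\Omega|$. Jensen's inequality completes the proof.
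\end{proof}

\begin{lemma}\label{lem:sum}
Let $c_1,\dots,c_m$ be independent random elements of a finite abelian group $G$, and let $v\in G$. Put $\eta_j=d(c_j,-c_j)+d(c_j,c_j+v)$, the distances being between laws. For an independent uniform subset $B\subseteq\{1,\dots,m\}$,
\[
\Pr\Big[\sum_{j\in B}c_j=v\Big]\ge\frac{1-\sum_j\eta_j}{|G|}-2^{-m}.
\]
\end{lemma}
\begin{proof}
Let $\nu_j$ be the law of $c_j$, and define
\[
\tilde\nu_j(z)=\min\{\nu_j(z),\ \nu_j(-z),\ \nu_j(v+z),\ \nu_j(v-z)\}.
\]
This is a symmetric measure. The last three laws in the minimum are at distance at most $d(c_j,-c_j)$, $d(c_j,c_j+v)$ and $\eta_j$ from $\nu_j$, respectively. So $\tilde\nu_j$ has mass at least $1-2\eta_j$.

Write $\nu_B$ and $\tilde\nu_B$ for the convolutions over $j\in B$. If $B$ is nonempty, pick any $j\in B$ to get
\[
\nu_B(v)=\sum_z\nu_j(v+z)\,\nu_{B\setminus\{j\}}(-z)\ge\sum_z\tilde\nu_j(z)\,\tilde\nu_{B\setminus\{j\}}(-z)=\tilde\nu_B(0).
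\]
The required probability is therefore at least $2^{-m}\sum_B\tilde\nu_B(0)-2^{-m}$, where the sum includes the empty set. By Fourier inversion over the characters $\chi$ of $G$,
\[
2^{-m}\sum_B\tilde\nu_B(0)=\frac1{|G|}\sum_\chi\prod_{j=1}^m\frac{1+\sum_z\tilde\nu_j(z)\chi(z)}2 .
\]
By symmetry each inner sum is real and lies in $[-1,1]$, so every product is nonnegative. The product for the trivial character is at least $1-\sum_j\eta_j$.
\end{proof}

\subsubsection*{The probability that $\Gamma$ is singular}
Fix a field of size $q\le Q$ and nonzero weights on $D$. Rescaling the value at each vertex changes the weights but does not change which arc sets are singular. The arcs $xy$, $xl$, $ry$ and $r'x$, taken over all branches and rounds, form a forest when directions are ignored. We may therefore assume that they all have weight $1$. In round $t$, write $\lambda=\theta(y_tx_t)$.

The \emph{gain} from one vertex to another in an acyclic arc set is the sum, over all paths between them, of the product of the weights along the path. Later arcs are written to the left in this product. The \emph{state} of a branch is the pair $X=(X_1,X_2)$ of gains from its left terminal to its two right terminals. It starts at $(0,0)$.

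After a move, a path from $\hat l$ to a new right terminal either crosses the old branch from $l$ to $r$ or $r'$, or is the path $\hat l\,x\,y\,\hat r$ of move $6$. So move $k$ acts on the state by a map $\phi_k$. For $k\le5$ and $k=7$, this map multiplies each coordinate by a nonzero constant. Define
\[
U_g(X)=(X_1+gX_2,X_2),\qquad U'_g(X)=(X_1,X_2+gX_1),
\]
\[
\Delta(X)=(\lambda X_1,X_2),\qquad \tau_Z(X)=X+Z .
\]
Reading off the table gives
\begin{equation}\label{eq:moves}
\phi_6=\phi_5\tau_{(1,0)},\qquad\phi_8=\phi_7U_1,\qquad\phi_9=\phi_7U'_\lambda,\qquad
\phi_2^{-1}\phi_3\,\phi_1^{-1}\phi_4=\Delta .
\end{equation}
For the last identity, note that $\phi_2^{-1}\phi_3$ multiplies $X_1$ by $\theta(rx)$, that $\phi_1^{-1}\phi_4$ multiplies $X_1$ by $\theta(rx)^{-1}\lambda$, and that both fix $X_2$. In particular, all moves are bijections.

Fix the schedule, $t$ and $j$, and put $\delta=\delta_{j,t}$. For a bijection $\phi$ of the state space, let $\|\phi\|=d(\phi\mu_{j,t},\mu_{j,t})$. Then
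\[
\|\phi\phi'\|\le\|\phi\|+\|\phi'\|,\qquad\|\phi^{-1}\|=\|\phi\|,\qquad\|\phi_a^{-1}\phi_b\|\le\delta\quad(1\le a,b\le9).
\]
By \eqref{eq:moves}, each of $\tau_{(1,0)},U_1,U'_\lambda$ has norm at most $\delta$, and $\|\Delta\|\le2\delta$. Direct computation gives
\begin{equation}\label{eq:words}
\tau_{(\lambda^{-1},0)}=\Delta^{-1}\tau_{(1,0)}\Delta,\qquad
U'_1=\Delta U'_\lambda\Delta^{-1},\qquad
-\mathrm{id}=(U_1^{-1}U'_1U_1^{-1})^2 .
\end{equation}
These three maps therefore have norms at most $5\delta$, $5\delta$ and $14\delta$.

Let $c_j=\lambda X_1$, where $X$ is the state of branch $j$ at the start of round $t$. The first map in \eqref{eq:words} sends $c_j$ to $c_j+1$, and the third sends it to $-c_j$. So $\eta_j\le19\delta_{j,t}$ in Lemma~\ref{lem:sum} with $v=1$. Given the schedule and $t$, the $c_j$ are independent, because they depend on the random moves of disjoint sets of rounds.

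Removing $y_tx_t$ makes $\Gamma$ acyclic. In the equations that define singularity, the value $\zeta$ at $x_t$ thus determines all other values, and the one remaining equation is
\begin{equation}\label{eq:loop}
\zeta=\sum_{j\in B}\lambda X^{(j)}_1\,\zeta ,
\end{equation}
where $X^{(j)}$ is the state of branch $j$. Hence $\Gamma$ is singular exactly when $\sum_{j\in B}c_j=1$.

Lemma~\ref{lem:entropy}, with $M=9$ and $\ln|\Omega|=2\ln q\le2m$, gives
\[
\mathbb E\sum_j\eta_j\le19m\sqrt{18m^2/R}=19\sqrt{18/2^{17}}<\tfrac14 .
\]
Averaging the bound of Lemma~\ref{lem:sum} over the schedule and $t$, we obtain
\[
\Pr[\Gamma\text{ is singular}]\ge\frac3{4q}-\frac1{4Q}\ge\frac1{2Q}.
\]

\subsubsection*{Sampling}
Let $K$ be the number of arcs of $D$. There are at most $Q^{K+1}$ choices of a field of size at most $Q$ together with nonzero weights. Let $\mathcal F$ consist of $\lceil2Q((K+1)\ln Q+1)\rceil=O(Q\log^6Q)$ independent copies of $\Gamma$. By the union bound, with probability at least $1-1/e>1/2$, every one of these choices makes some member of $\mathcal F$ singular. Assume that this happens.

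\subsubsection*{Conversion into a pattern}
Form a digraph $D'$ on the vertices of $D$ together with two new vertices $a',a''$ for each arc $a$. Its arcs are as follows.
\begin{itemize}
\item For each arc $a$ of $D$, include the path $\mathrm{tail}(a)\to a'\to a''$.
\item For each vertex $w$ of $D$ with entering arcs $a_1,\dots,a_k$, include the path $a_1''\to\dots\to a_k''\to w$.
\end{itemize}
All in-degrees are at most $2$. Add three dummy vertices, and use arcs from them to give every vertex, including the dummies, exactly two in-neighbors other than itself. Let $W$ be the resulting vertex set, and let $\pi_0(w),\pi_1(w)$ be the in-neighbors of $w$.

For $\Gamma\in\mathcal F$, let $S_\Gamma$ consist of the vertices of $D$, all vertices $a''$, and the vertices $a'$ with $a\in\Gamma$. Let $\mathcal S$ consist of the sets $S_\Gamma$ and all singletons. The sizes of $W$ and $\mathcal S$ are as claimed, and the construction takes time polynomial in $Q$.

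Suppose that $A$ fills this pattern over a field of size at most $Q$. If a diagonal entry is zero, a singleton gives a singular submatrix. Otherwise, scale the rows so that $A=I-\Theta'$, where $\Theta'$ is the matrix of a nonzero weighting of the arcs. For each arc $a$ of $D$, let $\theta(a)\ne0$ be the product of the weights on the path from $\mathrm{tail}(a)$ through $a',a''$ and along the chain to the head of $a$.

The new vertices in $S_\Gamma$ induce an acyclic digraph. Eliminating their values, that is, taking a Schur complement, gives $\det A[S_\Gamma]=\det(I-\Theta_\Gamma)$. This vanishes for some $\Gamma\in\mathcal F$, so the pattern is $Q$-singular. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:vec}}\label{app:vec}
\subsubsection*{The digraph}
Keep $m$, the branches and the random set $\Gamma$ from Appendix~\ref{app:pattern}, but take $R=C_0\kappa^2m^{15}$ for a large absolute integer $C_0$. In each round $t$, add the cells $(i,t)$. Write $z_i,z'_i$ for the vertices of the cell $(i,t)$, whose wire and data arc both go from $z_i$ to $z'_i$. Add the wires $xz_i$ and $z'_iy$, and the wires $z'_iz_k$ for $i\ne k$.

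Given a weighting with invertible wires, change the basis at each vertex so that the forest used before, together with the wires $xz_i$ and $z_iz'_i$, has identity weights. The enlarged set is still a forest. This change affects neither singularity nor which cells are active. In a given round, write $\lambda,\rho_i,\sigma_{ik}$ for the weights of $yx$, $z'_iy$ and $z'_iz_k$, and write $a_i$ for the data weights.

The paths from $x$ to $y$ that we use have the following gains.
\[
\begin{array}{l|l}
\text{path}&\text{gain}\\\hline
\text{the arc }xy&1\\
\text{through cell }i\text{ by its wire}&\rho_i\\
\text{through cell }i\text{ by its data arc}&\rho_ia_i\\
\text{through cells }i\text{ and then }k\text{ by their wires}&\rho_k\sigma_{ik}\\
\text{through cells }i\text{ and then }k\text{ by their data arcs}&\rho_ka_k\sigma_{ik}a_i
\end{array}
\]
Call the paths of the first four kinds \emph{generators}. A \emph{relation} is a single path or a union of internally disjoint paths from this table, with one of the gains
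\begin{equation}\label{eq:relations}
1+\rho_i,\qquad1+\rho_k\sigma_{ik},\qquad\rho_ka_k\sigma_{ik}a_i,\qquad1+\sum_{i\in S}\rho_ia_i .
\end{equation}
The first two are included for all $i$ and all $i\ne k$. The third is included for each equation $a_ka_i=0$ of the system, and the fourth for each equation $\sum_{i\in S}a_i=1$.

The scheduled branch now chooses uniformly among the following $M=O(\kappa^2)$ moves:
\begin{itemize}
\item moves $1$ to $5$, $7$ and $9$;
\item move $7$ together with one generator (this includes the old move $8$);
\item move $5$ together with one relation.
\end{itemize}
The old move $6$ is no longer available.

States are now pairs of $L\times L$ matrices. For $k\le5$ and $k=7$, the map $\phi_k$ multiplies each coordinate on the left and on the right by invertible matrices. Move $7$ with a generator of gain $g$ acts as $\phi_7U_g$. Move $5$ with a relation of gain $Y$ acts as $\phi_5\tau_{(Y,0)}$. The last three identities of \eqref{eq:moves} and all of \eqref{eq:words} hold as written, since they do not use commutativity. Equation \eqref{eq:loop} also holds, now with $\zeta\in\GF(q)^L$.

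\subsubsection*{Part (i)}
Give the wires $z'_iy$ weight $-1$ and all other wires weight $1$, and put $a_i=\alpha_i$. Every gain in \eqref{eq:relations} is then $0$. All moves act linearly, so all states remain $(0,0)$. By \eqref{eq:loop}, no possible $\Gamma$ is singular.

\subsubsection*{Good and bad rounds}
Fix $q^L\le Q$ and a weighting with invertible wires, and put $V=\GF(q)^L$. For each round, let $\mathcal A$ be the finite ring generated by $\lambda$ and the gains of the generators. An invertible matrix in $\mathcal A$ has finite order, so its inverse lies in $\mathcal A$. Hence $\mathcal A$ also contains all $a_i$ and $\sigma_{ik}$. Call the round \emph{good} if all gains in \eqref{eq:relations} lie in the Jacobson radical $\mathfrak r$ of $\mathcal A$, and \emph{bad} otherwise.

A good round satisfies the conclusion of (ii). Indeed, $\mathfrak r$ is nilpotent, so
\[
\bar V=\bigoplus_{k\ge0}\mathfrak r^kV/\mathfrak r^{k+1}V
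\]
has dimension $L$ over $\GF(q)$. The action $a\mapsto\bar a$ of $\mathcal A$ on $\bar V$ is a ring homomorphism that kills $\mathfrak r$, and $a$ is nilpotent exactly when $\bar a$ is. The first two gains in \eqref{eq:relations} give $\bar\rho_i=-1$ and $\bar\sigma_{ik}=1$. The last two then say that the $\bar a_i$ solve the system.

It remains to choose $\mathcal F$ so that no weighting with more than half of its rounds bad is feasible.

\subsubsection*{A bad round gives near invariance}
Let round $t$ be bad, and let $Y\notin\mathfrak r$ be the gain of a relation. By the standard characterization of the radical, $1-bY$ is not a unit of $\mathcal A$ for some $b\in\mathcal A$. It is then a singular matrix, so $bYv=v$ for some nonzero $v\in V$. The choices of $Y,b,v$ depend on the round but not on the branch.

Fix the schedule and $j$, and define $\delta$ and $\|\cdot\|$ as before. We claim that
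\begin{equation}\label{eq:ideal}
\|\tau_{(b'Y,0)}\|=O(m^5\delta)\qquad\text{for every }b'\in\mathcal A .
\end{equation}
Let $\mathcal H$ consist of $\Delta$, $U'_1$, and $U_g$ for all generator gains $g$. Each $h\in\mathcal H$ is an additive bijection with $\|h\|\le5\delta$. Write $|Z|=\|\tau_Z\|$. Then $|(Y,0)|\le\delta$ and $|Z+Z'|\le|Z|+|Z'|$. Since $\tau_{hZ}=h\tau_Zh^{-1}$, we also have $|h^{\pm1}Z|\le|Z|+10\delta$.

Let $\mathcal M$ be the smallest additive group that contains $(Y,0)$ and is closed under $\mathcal H$. If $(Y',0)\in\mathcal M$, then $\mathcal M$ also contains
\[
(\lambda Y',0),\qquad(0,Y')=U'_1(Y',0)-(Y',0),\qquad(gY',0)=U_g(0,Y')-(0,Y').
\]
So $\mathcal M$ contains $(b'Y,0)$ for all $b'\in\mathcal A$.

The state space has size $q^{2L^2}\le2^{2m^2}$. Consider the additive groups generated by the images of $(Y,0)$ under words in $\mathcal H$ of length at most $k$. They grow strictly with $k$ until they reach $\mathcal M$, which therefore happens by $k=2m^2$. Thus $\mathcal M$ has a basis over the prime field $\GF(p)$ consisting of at most $2m^2$ vectors $Z$, each with $|Z|=O(m^2\delta)$.

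To bound the multiples of such a vector, we use the familiar exponential distortion of translations by a hyperbolic matrix (compare \cite{LMR}). The map $h_0=U_1U'_1$ is given by an integer matrix of determinant $1$ and trace $3$. Hence $h_0^i+h_0^{-i}=n_i\,\mathrm{id}$, where $n_0=2$, $n_1=3$ and $n_{i+1}=3n_i-n_{i-1}$. For $i\le m$ it follows that
\[
|n_iZ|\le|h_0^iZ|+|h_0^{-i}Z|=O(m^2\delta).
\]
We have $2n_i\le n_{i+1}<3n_i$ for $i\ge1$. By the greedy algorithm, every positive integer below $p\le2^m$ is thus a sum of $O(m)$ terms from $\{1,n_1,\dots,n_m\}$. Every multiple $Z'$ of $Z$ therefore has $|Z'|=O(m^3\delta)$. Summing over the basis proves \eqref{eq:ideal}.

Now put $c_j=\lambda X^{(j)}_1v\in V$. The translation in \eqref{eq:ideal} with $b'=\lambda^{-1}b$ sends $c_j$ to $c_j+v$. The map $-\mathrm{id}$ has norm at most $14\delta$ and sends $c_j$ to $-c_j$. Therefore $\eta_j=O(m^5\delta_{j,t})$ in Lemma~\ref{lem:sum} with $G=V$. If $\sum_{j\in B}c_j=v$, then $\zeta=v$ solves \eqref{eq:loop}, and $\Gamma$ is singular.

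\subsubsection*{Sampling}
By Lemma~\ref{lem:entropy} with $\ln|\Omega|\le2m^2$,
\[
\mathbb E\Big[\mathbf 1\{t\text{ is bad}\}\sum_j\eta_j\Big]=O\Big(m^6\sqrt{\kappa^2m^3/R}\Big)\le\frac18
\]
when $C_0$ is large enough. Recall that $2^{-m}\le1/(4|V|)$. If more than half of the rounds are bad, Lemma~\ref{lem:sum} gives
\[
\Pr[\Gamma\text{ is singular}]\ge\frac1{|V|}\Big(\frac34\cdot\frac12-\frac18\Big)\ge\frac1{4Q}.
\]
The digraph has $K=(\kappa\log Q)^{O(1)}$ arcs. There are at most $Qm\cdot2^{m^2K}$ choices of $q$, $L$ and a weighting. By the union bound, $O(Qm^2K)$ independent copies of $\Gamma$ contain, with positive probability, a singular set for every such choice in which the wires are invertible and more than half of the rounds are bad. Taking these copies as $\mathcal F$ proves (ii). \hfill$\square$

\end{document}
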